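\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\logf}{\log\frac{1}{\epsilon}}
\newcommand{\umdim}{\overline{\mathrm{mdim}}_M}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mdim}{mdim}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{Mean R\'enyi information dimension by counting grid cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using grid partitions, we give shorter proofs of the main results of R.~Yang's paper \emph{Mean dimension and rate-distortion function revisited}.

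$(1)$ The mean R\'enyi information dimension of any shift-invariant measure on $[0,1]^{\Z}$ equals its information dimension rate. We show directly from the definitions that the two underlying entropies differ by at most $\log 6$ at each scale. No rate-distortion theory is needed.

$(2)$ The $L^p$, $L^\infty$ and Bowen rate-distortion entropies of any invariant measure equal its Kolmogorov--Sinai entropy. The $g$-almost product property, previously assumed for non-ergodic measures, is unnecessary.

$(3)$ The ergodic double variational principle follows from the theorem of Lindenstrauss and Tsukamoto without local entropy theory.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{hroughout}, $(X,T)$ is a topological dynamical system (TDS), that is, a homeomorphism $T$ of a compact metrizable space $X$. We write $\mathcal D(X)$ for the metrics inducing the topology, $M(X,T)$ for the invariant Borel probability measures, and $E(X,T)$ for the ergodic ones. Logarithms are natural.

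R\'enyi's information dimension \cite{r59} measures how the entropy of a quantized random variable grows as the quantization is refined. It has two dynamical versions for a stationary process with values in $[0,1]$. The information dimension rate of Geiger and Koch \cite{gk19} quantizes each coordinate by a uniform grid. The mean R\'enyi information dimension of Gutman and \'Spiewak \cite{gs21} optimizes over all partitions of the sequence space with small diameter. Gutman and \'Spiewak proved that the two agree for ergodic measures and asked about the general case \cite[Proposition 4.2, Problem 2]{gs21}. Yang \cite{y} settled the question by the following theorem. Our main purpose is to give a simpler proof of it.

\begin{thm}\label{thm1}
Equip $[0,1]^{\Z}$ with the shift $\sigma$ and the metric $d^{\Z}(x,y)=\sum_{n\in\Z}2^{-|n|}|x_n-y_n|$. Every $\mu\in M([0,1]^{\Z},\sigma)$ satisfies
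\[
\underline{\rm MRID}([0,1]^{\Z},\sigma,d^{\Z},\mu)=\underline d(\mu),\qquad
\overline{\rm MRID}([0,1]^{\Z},\sigma,d^{\Z},\mu)=\overline d(\mu).
\]
These quantities are defined in Subsection \ref{sub31}.
\end{thm}

The inequalities ``$\le$'' are easy, and we prove them as in \cite{y}. For ``$\ge$'', both \cite{gs21} and \cite{y} pass through rate-distortion functions. They bound such a function by partition entropy, compare two definitions of it \cite[Proposition C-B.1]{gs20}, and invoke the Geiger--Koch theorem identifying the information dimension rate with the rate-distortion dimension. Yang also uses the local entropy of open covers to deal with infinite partitions. We replace all of these steps by one observation: on a set of diameter at most $5/m$, the function $\lfloor mx_0\rfloor$ takes at most six values. Bounding conditional entropy by counting the atoms that a set can meet is a classical device, used for instance in Misiurewicz's proof of the variational principle \cite{m76}. Our contribution is to notice that it suffices here.

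Grid partitions also shorten the proofs of the two other main results of \cite{y}. The first concerns the limits of rate-distortion functions as the distortion tends to zero.

\begin{thm}\label{thm2}
For every TDS $(X,T)$, $d\in\mathcal D(X)$, $\mu\in M(X,T)$ and $1\le p<\infty$,
\[
h_{\mu,L^p}(T)=h_{\mu,L^\infty}(T)=h_{\mu,B}(T)=h_\mu(T).
\]
The three rate-distortion entropies are defined in Subsection \ref{sub32}.
\end{thm}

Velozo and Velozo \cite{vv17} obtained $h_{\mu,L^1}(T)=h_\mu(T)$ for ergodic $\mu$. Yang proved Theorem \ref{thm2} when $\mu$ is ergodic or the system has the $g$-almost product property, using \cite{ps07,w21}, and left the general case open. Our proof rounds a Lipschitz function to the nearest integer and needs neither hypothesis.

The second result refines the double variational principle of Lindenstrauss and Tsukamoto \cite{lt19}. Put $\mathcal D'(X)=\{d\in\mathcal D(X):\umdim(T,X,d)<\infty\}$.

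\begin{thm}\label{thm3}
Suppose that $(X,T)$ has the marker property and $\mdim(T,X)<\infty$. Let $Q_\mu$ be $R_{\mu,L^p}$, $1\le p<\infty$, or any $\eps$-entropy in the family $\mathcal E$ of Subsection \ref{sub23}. Then
\[
\mdim(T,X)=\min_{d\in\mathcal D'(X)}\ \sup_{\mu\in E(X,T)}\ \limsup_{\eps\to0}\frac{Q_\mu(d,\eps)}{\logf}
=\min_{d\in\mathcal D'(X)}\ \sup_{\mu\in M(X,T)}\ \limsup_{\eps\to0}\frac{Q_\mu(d,\eps)}{\logf}.
\]
\end{thm}

Like Yang, we start from the two halves of the Lindenstrauss--Tsukamoto theorem, which we do not reprove. What we simplify is the passage to ergodic measures and to the other $\eps$-entropies. In \cite{y} this rests on local entropy theory \cite{s07,hyz11} and on the comparison theorems of \cite{w21,ycz}. Here each $\eps$-entropy is compared with a single explicit sequence of partitions.

Section \ref{sec2} fixes the definitions, and Section \ref{sec3} contains the proofs. Theorem \ref{thm1} requires only Subsections \ref{sub21} and \ref{sub31}.

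\section{Preliminaries}\label{sec2}

\subsection{Entropy of partitions}\label{sub21}

Let $\mu\in M(X,T)$. Partitions consist of Borel sets, and $\mathcal P_X$ is the set of finite ones. The diameter of a partition or cover is the supremum of the diameters of its members. As usual, $H_\mu(\alpha)=-\sum_{A\in\alpha}\mu(A)\log\mu(A)$ if countably many atoms of $\alpha$ carry full measure, and $H_\mu(\alpha)=\infty$ otherwise. Set
\[
\alpha^n=\bigvee_{j=0}^{n-1}T^{-j}\alpha,\qquad
h_\mu(T,\alpha)=\limsup_{n\to\infty}\frac{H_\mu(\alpha^n)}n,\qquad
h_\mu(T)=\sup_{\alpha\in\mathcal P_X}h_\mu(T,\alpha).
\]
For finite $\alpha$, the sequence $H_\mu(\alpha^n)/n$ converges to its infimum.

If $\beta$ is finite and each atom of $\alpha$ meets at most $r$ atoms of $\beta$, then
\begin{equation}\label{count}
H_\mu(\beta)\le H_\mu(\alpha)+\log r.
\end{equation}
This is trivial if $H_\mu(\alpha)=\infty$. Otherwise $H_\mu(\beta)\le H_\mu(\alpha)+H_\mu(\beta\mid\alpha)$, and the last term is an average of entropies of distributions on at most $r$ points.

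\subsection{Mean dimension and metric mean dimension}

For a finite open cover $\UU$, let $D(\UU)$ be the least $k$ such that some finite open cover refining $\UU$ has multiplicity at most $k+1$. The \emph{mean dimension} \cite{g99,lw00} is
\[
\mdim(T,X)=\sup_{\UU}\lim_{n\to\infty}\frac1nD\Big(\bigvee_{j=0}^{n-1}T^{-j}\UU\Big).
\]

For $d\in\mathcal D(X)$, let $d_n(x,y)=\max_{0\le j<n}d(T^jx,T^jy)$, and let $B_n(x,\eps)$ be the open $d_n$-ball. Let $s(Z,d_n,\eps)$ be the largest size of a subset of $Z$ whose distinct points are at $d_n$-distance at least $\eps$. By maximality, $Z$ is covered by $s(Z,d_n,\eps)$ balls $B_n(x,\eps)$. The \emph{upper metric mean dimension} \cite{lw00} is
\[
\umdim(T,X,d)=\limsup_{\eps\to0}\frac{h_{top}(d,\eps)}{\logf},\qquad\text{where}\quad
h_{top}(d,\eps)=\limsup_{n\to\infty}\frac1n\log s(X,d_n,\eps).
\]

\subsection{Measure-theoretic $\eps$-entropies}\label{sub23}

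Fix $d\in\mathcal D(X)$ and $\mu\in M(X,T)$. Each quantity below is written $Q_\mu(\eps)$, or $Q_\mu(d,\eps)$ when the metric has to be specified.

\subsubsection{Rate-distortion functions}
The mutual information $I(\xi;\eta)$ is the supremum of $H(U)-H(U\mid V)$ over measurable functions $U$ of $\xi$ and $V$ of $\eta$ with finitely many values. Consider all $n\ge1$ and all jointly distributed $X$-valued random variables $\xi,\eta_0,\dots,\eta_{n-1}$ such that $\xi$ has law $\mu$. Put $\eta=(\eta_j)_j$ and $\Delta_j=d(T^j\xi,\eta_j)$. Following \cite{lt18,y}, each function below is the infimum of $I(\xi;\eta)/n$ under the constraint next to it:
\begin{align*}
R_{\mu,L^p}(\eps)&:\quad \E\Big(\frac1n\sum_j\Delta_j^p\Big)<\eps^p,\\
R_{\mu,B}(\eps)&:\quad \E\big(\max_j\Delta_j\big)<\eps,\\
R_{\mu,L^\infty}(\eps,r)&:\quad \E\big(\#\{j:\Delta_j\ge\eps\}\big)<rn.
\end{align*}
A pair $(\xi,\eta)$ satisfying the constraint is called \emph{admissible}. We set $R_{\mu,L^\infty}(\eps)=\lim_{r\to0}R_{\mu,L^\infty}(\eps,r)$.

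\subsubsection{Partition and cover $\eps$-entropies}
With $\alpha$ ranging over $\mathcal P_X$, $\UU$ over finite open covers, and $\succ$ denoting refinement, let
\[
h^{\rm part}_\mu(\eps)=\inf_{\diam\alpha\le\eps}h_\mu(T,\alpha),\qquad
h^{\rm cov}_\mu(\eps)=\inf_{\diam\UU\le\eps}\ \inf_{\alpha\succ\UU}h_\mu(T,\alpha).
\]

\subsubsection{Brin--Katok $\eps$-entropy}
This is
\[
\overline h^{BK}_\mu(\eps)=\int\limsup_{n\to\infty}-\frac1n\log\mu(B_n(x,\eps))\,d\mu(x).
\]

\subsubsection{Katok $\eps$-entropies}
For $\delta\in(0,1)$, let $N_\mu(n,\eps,\delta)$ be the least number of balls $B_n(x,\eps)$ whose union has measure greater than $1-\delta$. The lower and upper limits of $\frac1n\log N_\mu(n,\eps,\delta)$ are denoted by $\underline h^K_\mu(\eps,\delta)$ and $\overline h^K_\mu(\eps,\delta)$. As $\delta\downarrow0$ they increase to limits $\underline h^K_\mu(\eps)$ and $\overline h^K_\mu(\eps)$.

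\subsubsection{Pfister--Sullivan $\eps$-entropy}
For a weak$^*$ open neighborhood $F$ of $\mu$ in the space of Borel probability measures, let $X_{n,F}=\{x:\frac1n\sum_{j=0}^{n-1}\delta_{T^jx}\in F\}$. Set
\[
PS_\mu(\eps)=\inf_F\limsup_{n\to\infty}\frac1n\log s(X_{n,F},d_n,\eps).
\]

The family in Theorem \ref{thm3} is the same as in \cite{y}. With $\delta\in(0,1)$ arbitrary, it is
\[
\mathcal E=\big\{R_{\mu,L^\infty},\ h^{\rm part}_\mu,\ h^{\rm cov}_\mu,\ \underline h^K_\mu(\cdot,\delta),\ \overline h^K_\mu(\cdot,\delta),\ \underline h^K_\mu,\ \overline h^K_\mu,\ \overline h^{BK}_\mu,\ PS_\mu\big\}.
\]

\section{Proofs of main results}\label{sec3}

\subsection{A direct answer to the question of Gutman and \'Spiewak}\label{sub31}

Let $\mu\in M([0,1]^{\Z},\sigma)$, and let $\alpha_m$ be the partition of $[0,1]^{\Z}$ according to the value of $\lfloor mx_0\rfloor$. The \emph{upper mean R\'enyi information dimension} and the \emph{upper information dimension rate} are
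\[
\overline{\rm MRID}([0,1]^{\Z},\sigma,d^{\Z},\mu)=\limsup_{\eps\to0}\frac1{\logf}\inf_{\diam\alpha\le\eps}h_\mu(\sigma,\alpha),\qquad
\overline d(\mu)=\limsup_{m\to\infty}\frac{h_\mu(\sigma,\alpha_m)}{\log m}.
\]
Here $\alpha$ need not be finite. The lower quantities are defined with $\liminf$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $0<\eps\le1$ and $m=\lceil4/\eps\rceil$, so that $4\le m\eps\le5$. We claim that
\begin{equation}\label{main}
h_\mu(\sigma,\alpha_m)-\log6\ \le\ \inf_{\diam\alpha\le\eps}h_\mu(\sigma,\alpha)\ \le\ h_\mu(\sigma,\alpha_m).
\end{equation}

Suppose $\diam\alpha\le\eps$. Points $x,y$ in one atom of $\alpha$ satisfy $|mx_0-my_0|\le m\,d^{\Z}(x,y)\le5$, so this atom meets at most $6$ atoms of $\alpha_m$. Hence an atom of $\alpha^n$ meets at most $6^n$ atoms of $\alpha_m^n$, and \eqref{count} gives
\[
H_\mu(\alpha_m^n)\le H_\mu(\alpha^n)+n\log6.
\]
Dividing by $n$ and letting $n\to\infty$ proves the left inequality.

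For the right one, take $N$ with $2^{1-N}\le1/m$. The partition $\beta=\bigvee_{|j|\le N}\sigma^{-j}\alpha_m$ has diameter at most $3/m+2^{1-N}\le\eps$. By invariance $H_\mu(\beta^n)=H_\mu(\alpha_m^{n+2N})$, so $h_\mu(\sigma,\beta)=h_\mu(\sigma,\alpha_m)$.

As $\eps\to0$, the number $m$ runs through all large integers and $\log m/\logf\to1$. Divide \eqref{main} by $\logf$ and take lower and upper limits.
\end{proof}

\begin{rem}
Since $\beta$ is finite, \eqref{main} and Theorem \ref{thm1} also hold when the infimum is restricted to finite, or to countable, partitions.
\end{rem}

\subsection{Rate-distortion entropies and Kolmogorov--Sinai entropy}\label{sub32}

Fix a TDS $(X,T)$, $d\in\mathcal D(X)$ and $\mu\in M(X,T)$. The \emph{rate-distortion entropies} $h_{\mu,L^p}(T)$, $h_{\mu,L^\infty}(T)$ and $h_{\mu,B}(T)$ are the limits as $\eps\to0$ of the monotone functions $R_{\mu,L^p}$, $R_{\mu,L^\infty}$ and $R_{\mu,B}$. We begin with some routine comparisons (cf.\ \cite{lt18,y}).

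\begin{lem}\label{lemA}
Let $Q_\mu$ be one of $R_{\mu,L^p}$, $R_{\mu,L^\infty}$, $R_{\mu,B}$, $h^{\rm part}_\mu$, $h^{\rm cov}_\mu$. Then

$(1)$ $Q_\mu(\eps)\le h_\mu(T,\alpha)$ whenever $\alpha\in\mathcal P_X$ and $\diam\alpha<\eps$;

$(2)$ $R_{\mu,L^1}(2\eps)\le Q_\mu(\eps)$.
\end{lem}

\begin{proof}
(1). Choose a point in each atom of $\alpha$. Let $\xi$ have law $\mu$, and let $\eta_j$ be the chosen point of the atom containing $T^j\xi$. Then $\Delta_j\le\diam\alpha<\eps$ and $I(\xi;\eta)\le H(\eta)=H_\mu(\alpha^n)$. This handles the rate-distortion functions. Small open neighborhoods of the atoms form a cover $\UU$ with $\diam\UU\le\eps$ and $\alpha\succ\UU$, so $h^{\rm part}_\mu(\eps)\le h^{\rm cov}_\mu(\eps)\le h_\mu(T,\alpha)$.

(2). A pair admissible for $R_{\mu,B}(\eps)$ has $\E(\frac1n\sum_j\Delta_j)<\eps$. By Jensen's inequality, so does a pair admissible for $R_{\mu,L^p}(\eps)$. For a pair admissible for $R_{\mu,L^\infty}(\eps,r)$ this expectation is at most $\eps+r\diam X$, which is less than $2\eps$ for small $r$. Finally, (1) gives $R_{\mu,L^1}(2\eps)\le h^{\rm part}_\mu(\eps)\le h^{\rm cov}_\mu(\eps)$.
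\end{proof}

The next lemma takes the place of \eqref{count} when the errors are small only on average. It is a form of the Shannon lower bound. For a single real random variable, comparisons of this kind go back to \cite{kd94}; see also \cite[Lemma 5.27]{se26} for a proof through an integer-valued error.

Put $c(t)=\log\sum_{z\in\Z}e^{-t|z|}$ for $t>0$. Then $c(1)<1$, and $c(t)\to0$ as $t\to\infty$. An integer-valued random variable $Z$ with finitely many values satisfies
\begin{equation}\label{gibbs}
H(Z)\le t\,\E|Z|+c(t),
\end{equation}
because the difference of the two sides is the relative entropy of the law of $Z$ with respect to the probability vector $(e^{-t|z|-c(t)})_{z\in\Z}$.

\begin{lem}\label{lemB}
For $1\le i\le k$, let $f_i:X\to\R$ be $L$-Lipschitz, and let $\varphi_i:X\to\Z$ be a bounded Borel function with $\int|\varphi_i-f_i|\,d\mu\le\gamma$. Let $\alpha$ be the partition into level sets of $(\varphi_1,\dots,\varphi_k)$. Then for all $\eps,t>0$,
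\[
h_\mu(T,\alpha)\le R_{\mu,L^1}(\eps)+k\big(2t(\gamma+L\eps)+c(t)\big).
\]
\end{lem}

\begin{proof}
Let $(\xi,\eta)$ be admissible for $R_{\mu,L^1}(\eps)$, with $\eta$ of length $n$. Put $U_{ij}=\varphi_i(T^j\xi)$ and $V_{ij}=\lfloor f_i(\eta_j)+\frac12\rfloor$. No integer is closer to $f_i(\eta_j)$ than $V_{ij}$, so
\[
|U_{ij}-V_{ij}|\le2|U_{ij}-f_i(\eta_j)|\le2|\varphi_i-f_i|(T^j\xi)+2L\Delta_j.
\]
By invariance and admissibility, $\sum_{i,j}\E|U_{ij}-V_{ij}|\le2nk(\gamma+L\eps)$. The arrays $U$ and $V$ are functions of $\xi$ and $\eta$ respectively, and take finitely many values. Therefore
\[
n\,h_\mu(T,\alpha)\le H_\mu(\alpha^n)=H(U)\le I(\xi;\eta)+H(U\mid V)\le I(\xi;\eta)+\sum_{i,j}H(U_{ij}-V_{ij}).
\]
Apply \eqref{gibbs} to each summand, divide by $n$, and take the infimum over admissible pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lemA}, all the rate-distortion entropies lie between $h_{\mu,L^1}(T)$ and $h_\mu(T)$. Let $\alpha\in\mathcal P_X$, and let $\varphi$ label its atoms by distinct integers. Lipschitz functions are dense in $L^1(\mu)$, so for each $\gamma>0$ there is a Lipschitz $f$ with $\int|\varphi-f|\,d\mu\le\gamma$. Lemma \ref{lemB} with $k=1$ and $\eps\to0$ gives
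\[
h_\mu(T,\alpha)\le h_{\mu,L^1}(T)+2t\gamma+c(t).
\]
Let $\gamma\to0$ and then $t\to\infty$. Taking the supremum over $\alpha$ yields $h_\mu(T)\le h_{\mu,L^1}(T)$.
\end{proof}

\subsection{The double variational principle over ergodic measures}

The \emph{marker property} means that for each $N$ there is an open set $U$ which is disjoint from $TU,\dots,T^NU$ and whose iterates cover $X$. We use two results of Lindenstrauss and Tsukamoto \cite[Section 1.3, Steps 2 and 3]{lt19}:
\begin{itemize}
\item[(a)] For every TDS and every $d\in\mathcal D(X)$,
\[
\mdim(T,X)\le\sup_{\mu\in M(X,T)}\liminf_{\eps\to0}\frac{R_{\mu,L^1}(d,\eps)}{\logf}.
\]
\item[(b)] Under the marker property, some $d\in\mathcal D(X)$ satisfies $\umdim(T,X,d)=\mdim(T,X)$.
\end{itemize}
We also use two classical facts about a partition $\beta\in\mathcal P_X$. Jacobs' theorem \cite[Theorem 8.4]{w82} says that $h_\mu(T,\beta)=\int h_\nu(T,\beta)\,d\tau(\nu)$, where $\mu=\int\nu\,d\tau(\nu)$ is the ergodic decomposition. The Shannon--McMillan theorem says that for ergodic $\mu$ and $a<h_\mu(T,\beta)$, the atoms of $\beta^n$ of measure greater than $e^{-na}$ have total measure tending to $0$.

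Given $d\in\mathcal D(X)$, we construct a sequence of grids and a metric in which their cells are small. Take a dense sequence $(z_i)_{i\ge1}$ and put $g_i=d(\cdot,z_i)$. For $m\ge2$ let
\[
k_m=\big\lceil\sqrt{\log m}\,\big\rceil=o(\log m),
\]
and let $\beta_m$ be the finite partition into level sets of $(\lfloor mg_i\rfloor)_{i\le k_m}$. Adapting \cite[Lemma 3.10]{lt19}, define
\[
\hat d(x,y)=\sup_{i\ge1}\,\min\big\{|g_i(x)-g_i(y)|,\ e^{-i^2}\big\}.
\]
The $g_i$ are $1$-Lipschitz and separate points, so $\hat d$ is a metric with $\hat d\le d$. By compactness, $\hat d\in\mathcal D(X)$. Since $e^{-i^2}<1/m$ for $i>k_m$,
\begin{equation}\label{small}
\diam(\beta_m,\hat d)\le1/m.
\end{equation}

\begin{lem}\label{lemC}
Let $d\in\mathcal D(X)$ and $m\ge2$. Then

$(1)$ $h_\mu(T,\beta_m)\le h_{top}(d,\frac1m)+k_m\log3$ for every $\mu\in M(X,T)$;

$(2)$ $h_\mu(T,\beta_m)\le Q_\mu(d,\frac1{2m})+5k_m$ for every $\mu\in E(X,T)$ and every $Q_\mu\in\mathcal E\cup\{R_{\mu,L^p}\}$.
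\end{lem}

\begin{proof}
On an open $d$-ball of radius $1/m$, each $\lfloor mg_i\rfloor$ takes at most three values. Hence each ball $B_n(x,1/m)$ meets at most $3^{nk_m}$ atoms of $\beta_m^n$.

(1). It follows that $\beta_m^n$ has at most $3^{nk_m}s(X,d_n,1/m)$ nonempty atoms, which gives the bound.

(2). Put $\eps=\frac1{2m}$. Apply Lemma \ref{lemB} at scale $2\eps$, with $f_i=mg_i$, $\varphi_i=\lfloor mg_i\rfloor$, $L=m$ and $\gamma=t=1$. It gives $h_\mu(T,\beta_m)\le R_{\mu,L^1}(2\eps)+5k_m$. By Lemma \ref{lemA}(2), this settles $R_{\mu,L^p}$, $R_{\mu,L^\infty}$, $h^{\rm part}_\mu$ and $h^{\rm cov}_\mu$.

For the other cases we use Katok's counting argument \cite{k80}. Suppose there is $b>0$ such that, for all large $n$, some $N_n$ balls $B_n(x,2\eps)$ cover a set of measure at least $b$. For $a<h_\mu(T,\beta_m)$, the Shannon--McMillan theorem gives $b-o(1)\le N_n3^{nk_m}e^{-na}$. Thus
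\begin{equation}\label{katok}
h_\mu(T,\beta_m)\le\liminf_{n\to\infty}\frac1n\log N_n+k_m\log3.
\end{equation}
Each remaining case follows from \eqref{katok} by a choice of $N_n$.
\begin{itemize}
\item For the Katok entropies, take $N_n=N_\mu(n,\eps,\delta)$. All four are at least $\underline h^K_\mu(\eps,\delta)$.
\item For $PS_\mu$, take $N_n=s(X_{n,F},d_n,\eps)$ and then the infimum over $F$. This is allowed because $\mu(X_{n,F})\to1$ by the ergodic theorem.
\item For $\overline h^{BK}_\mu$, let $u>\overline h^{BK}_\mu(\eps)$. There are $n_0$ and a set $Z$ of positive measure such that $\mu(B_n(x,\eps))\ge e^{-nu}$ for all $x\in Z$ and $n\ge n_0$. Take $N_n=s(Z,d_n,2\eps)$. The $\eps$-balls around $2\eps$-separated points are disjoint, so $N_n\le e^{nu}$ for $n\ge n_0$. Now let $u\downarrow\overline h^{BK}_\mu(\eps)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
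Write $q(d,\mu)=\limsup_{\eps\to0}Q_\mu(d,\eps)/\logf$.

\emph{Step 1. Every $d\in\mathcal D'(X)$ satisfies $\mdim(T,X)\le\sup_{\nu\in E(X,T)}q(d,\nu)$.}

Construct $\beta_m$ and $\hat d$ from $d$, and put $G(\mu)=\limsup_{m\to\infty}h_\mu(T,\beta_m)/\log m$. By \eqref{small} and Lemma \ref{lemA}(1), we have $R_{\mu,L^1}(\hat d,2/m)\le h_\mu(T,\beta_m)$. So (a), applied to $\hat d$, gives
\[
\mdim(T,X)\le\sup_{\mu\in M(X,T)}G(\mu).
\]
As in \cite{y}, we pass to ergodic components by Fatou's lemma. Since $d\in\mathcal D'(X)$, Lemma \ref{lemC}(1) shows that $h_\nu(T,\beta_m)/\log m$ is bounded uniformly in $\nu$ and $m$. Jacobs' theorem, the reverse Fatou lemma and Lemma \ref{lemC}(2) now give, for each $\mu=\int\nu\,d\tau(\nu)$,
\[
G(\mu)\le\int G(\nu)\,d\tau(\nu)\le\sup_{\nu\in E(X,T)}q(d,\nu).
\]

\emph{Step 2. Some $\hat d\in\mathcal D'(X)$ satisfies $\sup_{\mu\in M(X,T)}q(\hat d,\mu)\le\mdim(T,X)$.}

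Take $d$ as in (b), and construct $\beta_m$ and $\hat d$ from it. As $\hat d\le d$ and $\mdim(T,X)<\infty$, we have $\hat d\in\mathcal D'(X)$. Let $0<\eps\le1$, $m=\lceil2/\eps\rceil$ and $\mu\in M(X,T)$. Since $k_m=o(\log m)$, it suffices to prove
\begin{equation}\label{upper}
Q_\mu(\hat d,\eps)\le h_{top}(d,1/m)+k_m\log3.
\end{equation}
For $R_{\mu,L^p}$, $R_{\mu,L^\infty}$, $h^{\rm part}_\mu$ and $h^{\rm cov}_\mu$, this follows from \eqref{small}, Lemma \ref{lemA}(1) and Lemma \ref{lemC}(1).

For the rest, cover $X$ by $s_n=s(X,d_n,1/m)$ open $d_n$-balls of radius $1/m$. Two points in one member of this cover are at $\hat d_n$-distance less than $\eps$. So the covering and separation numbers that define the Katok and Pfister--Sullivan entropies for $(\hat d,\eps)$ are at most $s_n$, and \eqref{upper} holds for these entropies.

The members of the cover with measure less than $1/(n^2s_n)$ have total measure at most $n^{-2}$. By the Borel--Cantelli lemma, almost every $x$ lies, for all large $n$, in a member of measure at least $1/(n^2s_n)$. That member is contained in the $\hat d_n$-ball of radius $\eps$ about $x$. Hence $\overline h^{BK}_\mu(\hat d,\eps)\le h_{top}(d,1/m)$, which proves \eqref{upper} in the last case.

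Since $E(X,T)\subset M(X,T)$, the two steps give both equalities, and both minima are attained at the metric $\hat d$ of Step 2.
\end{proof}

\end{document}
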